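\documentclass[a4paper,10pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Wd}{\mathcal W^{\downarrow}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Decay rates of ARCH($\infty$) autocovariances]{A short proof of the
characterisation of subexponential autocovariance decay in ARCH($\infty$) models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Appleby and Daniels states that the autocovariance function of a
stationary ARCH($\infty$) process decays subexponentially exactly when its kernel
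does, and then at the same rate. A short proof is given. The kernel, the resolvent
and the autocovariance function are linked by two pairs of identities, and each
implication is obtained by passing to the limit in one pair. Neither admissibility
theory nor Banach algebras are needed, and the smallness condition in the original
converse is removed. The corresponding results on upper bounds follow from the same
argument.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Correlations in the volatility of financial returns are often seen to persist over
long lags. The ARCH models of Engle \cite{engle} have finitely many lags, and their
autocovariances die out geometrically. Slower decay is possible in the models of
infinite order which originate with Robinson \cite{robinson}. We use the
formulation of \cite{gkl}.

\begin{definition}
Let $a\geq0$, let $b(j)\geq0$ for $j\geq1$, and let $\{\xi(k):k\in\Z\}$ be
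independent, identically distributed and non--negative. An ARCH($\infty$) process
with \emph{kernel} $b$ is a solution $X$ of
\begin{equation}\label{AH}\tag{AH}
X(k)=\varsigma(k)\xi(k),\qquad \varsigma(k)=a+\sum_{j=1}^\infty b(j)X(k-j),
\qquad k\in\Z.
\end{equation}
\end{definition}

Weakly stationary solutions were studied by Giraitis, Kokoszka and Leipus
\cite{gkl}, Giraitis and Surgailis \cite{gs} and Zaffaroni \cite{zaff}. Appleby and
Daniels \cite{ad} proved that if $b$ is subexponential and asymptotically monotone,
then the autocovariance function $\rho$ is asymptotic to an explicit multiple of
$b$. They proved the converse when $\EE[\xi(0)]\sum_j b(j)<1/2$, and obtained
parallel results for subexponential sequences multiplied by a geometric factor.

The purpose of this article is to give a simpler proof of these results. As in
\cite{ad}, we travel between $b$ and $\rho$ by way of a resolvent sequence $z$. In
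\cite{ad} the converse is the hard direction: one equation is solved for $z$ and
another for $b$, and each must be a contraction. Here neither equation is solved.
The resolvent is an explicit linear expression in $\rho$, and a differentiated form
of the resolvent equation yields the exact rate of $b$ from a mere upper bound on
$b$, which positivity supplies. The converse thus becomes the shorter half of the
proof, and the constant $1/2$ plays no part.

Notation is fixed in Section~\ref{sect:prelim}. Section~\ref{sect:existing} recalls
the formula for $\rho$, which is the only result on which we rely, and records the
identities. The main theorem is stated in Section~\ref{sect:rates}, where its proof
is also compared with earlier ones. Section~\ref{sect:bounds} concerns upper bounds.
The proofs are collected in Section~\ref{sect:proofs}.

\section{Preliminaries}\label{sect:prelim}

Sequences are real and are indexed by $\Z^+=\{0,1,2,\dots\}$; we put $b(0)=0$.
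Convolutions and generating functions are written
\[
(u*v)(n)=\sum_{j=0}^n u(n-j)v(j),\qquad \tilde u(s)=\sum_{j=0}^\infty u(j)s^j.
\]
The generating function of $u*v$ is $\tilde u\tilde v$, both as a formal power
series and wherever the two factors converge absolutely. For a positive sequence
$\gamma$ we write $u=O(\gamma)$ if $u/\gamma$ is bounded, and
$L_\gamma u=\lim_{n\to\infty}u(n)/\gamma(n)$ if this limit exists and is finite.
The notation $u=o(\gamma)$ means $L_\gamma u=0$, and $u\sim\gamma$ means
$L_\gamma u=1$. The autocovariance function of a weakly stationary process $X$ is
the even function $\rho(k)=\Cov[X(0),X(k)]$, $k\in\Z$.

\section{Existing Results on ARCH($\infty$) Processes and the Resolvent}
\label{sect:existing}

Put $\lambda_1=\EE[\xi(0)]$, $\sigma^2=\Var[\xi(0)]$ and $B=\tilde b(1)$. The
\emph{resolvent} $z$ is the non--negative sequence given by
\begin{equation}\label{eq:res}
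z(0)=1,\qquad z(n)=\lambda_1\sum_{j=1}^n b(j)z(n-j),\quad n\geq1.
\end{equation}
If $\psi(0)=1$ and $\psi(j)=-\lambda_1b(j)$ for $j\geq1$, then \eqref{eq:res} says
that $\tilde\psi\tilde z=1$ as formal power series. Hence
$\tilde z=\sum_{k\geq0}(\lambda_1\tilde b)^k$. All coefficients here are
non--negative, so for $s>0$
\begin{equation}\label{eq:sum}
\tilde z(s)<\infty\iff\lambda_1\tilde b(s)<1,\qquad\text{and then}\quad
\tilde z(s)=1/\tilde\psi(s).
\end{equation}

The following hypotheses, which are those of \cite{ad}, are in force throughout:
\begin{gather}
\lambda_1\in(0,\infty),\quad \sigma\in(0,\infty),\quad a>0,\quad b\not\equiv0;
\label{S0}\tag{$\mathrm S_0$}\\
\lambda_1B<1;\label{S1}\tag{$\mathrm S_1$}\\
\Omega^2:=\frac{\sigma^2}{\lambda_1^2}\sum_{j=1}^\infty z(j)^2<1.
\label{S2}\tag{$\mathrm S_2$}
\end{gather}
The first excludes degenerate models. The role of the others is explained by the
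following part of \cite[Theorem~3.1]{gs}, which is also the starting point of
\cite{ad}.

\begin{theorem}[Giraitis and Surgailis]\label{thm:gs}
Under \eqref{S0}--\eqref{S2}, equation \eqref{AH} has a weakly stationary solution,
whose autocovariance function is
\begin{equation}\label{eq:ztorho}
\rho(n)=G\sum_{j=0}^\infty z(j)z(n+j),\qquad n\geq0,
\end{equation}
where $G=a^2\sigma^2(1-\lambda_1B)^{-2}(1-\Omega^2)^{-1}\in(0,\infty)$.
\end{theorem}

Formula \eqref{eq:ztorho} is just the covariance of a moving average: the
innovations $\nu(k)=X(k)-\lambda_1\varsigma(k)$ are uncorrelated, with
$\EE[\nu(0)^2]=G$, and $X(k)=\EE[X(k)]+\sum_{j\geq0}z(j)\nu(k-j)$. Keeping only the
term containing $z(0)$ in each of \eqref{eq:res} and \eqref{eq:ztorho} gives
\begin{equation}\label{eq:order}
0\leq\lambda_1b(n)\leq z(n)\leq\rho(n)/G,\qquad n\geq0.
\end{equation}

Equation \eqref{eq:ztorho} will carry a rate of decay from $z$ to $\rho$. The next
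three identities will carry it from $\rho$ to $z$, from $b$ to $z$, and from $z$ to
$b$.

\begin{proposition}\label{prop:id}
For every $n\geq1$,
\begin{align}
Gz(n)&=\sum_{j=0}^\infty\psi(j)\rho(n+j),\label{eq:rhotoz}\\
z(n)&=\lambda_1\sum_{j=0}^n\frac{n-j}{n}\,b(n-j)\,(z*z)(j),\label{eq:btoz}\\
\lambda_1b(n)&=\sum_{j=0}^n\frac{n-j}{n}\,z(n-j)\,(\psi*\psi)(j).\label{eq:ztob}
\end{align}
\end{proposition}

\section{Exact Decay Rates in the Class $\W(r)$}\label{sect:rates}

\subsection{Subexponential weights}
The following classes are taken from \cite{agr} and \cite{ad}.

\begin{definition}\label{def:W}
Let $r\in(0,1]$. A positive sequence $\gamma$ belongs to $\W(r)$ if
\begin{gather}
\lim_{n\to\infty}\frac{\gamma(n+1)}{\gamma(n)}=r,\qquad
\tilde\gamma(1/r)<\infty,\label{eq:W1}\\
\epsilon_m:=\limsup_{n\to\infty}\frac1{\gamma(n)}
\sum_{j=m}^{n-m}\gamma(n-j)\gamma(j)\to0\quad\text{as }m\to\infty.\label{eq:W2}
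\end{gather}
It belongs to $\Wd(r)$ if, in addition, it is asymptotic to a positive
non--increasing sequence.
\end{definition}

Members of $\W(1)$ are called subexponential. For $r<1$ every member of $\W(r)$ is
eventually decreasing, so $\Wd(r)=\W(r)$. An example in $\Wd(r)$ is
$r^n(n+1)^{-2}$, for which $\epsilon_m\leq8\sum_{j>m}j^{-2}$.

Suppose that $\gamma\in\Wd(r)$, that $u$ is positive, and that $L_\gamma u>0$. Then
$u(n+1)/u(n)\to r$, and $u/\gamma$ lies between two positive constants, so each
requirement of Definition~\ref{def:W} passes from $\gamma$ to $u$. Thus
\begin{equation}\label{eq:closed}
\gamma\in\Wd(r),\quad L_\gamma u\in(0,\infty)\quad\Longrightarrow\quad u\in\Wd(r).
\end{equation}
In particular, membership depends only on the tail. We accordingly say that $b$ or
$\rho$ is in $\Wd(r)$ if it agrees with a member of that class for all large $n$,
and \eqref{eq:closed} remains true with this reading. The letter $\gamma$ always
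denotes an everywhere positive sequence.

\subsection{Necessary and sufficient conditions for decay in $\Wd(r)$}
The main result treats $r=1$ and $r<1$ together.

\begin{theorem}\label{thm:main}
Let \eqref{S0}--\eqref{S2} hold and let $r\in(0,1]$. The following are equivalent:
\begin{itemize}
\item[(a)] $b\in\Wd(r)$ and $\lambda_1\tilde b(1/r)<1$;
\item[(b)] $\rho\in\Wd(r)$.
\end{itemize}
Each implies that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\rho(n)}{b(n)}=K_r:=
\frac{\lambda_1G}{\bigl(1-\lambda_1\tilde b(r)\bigr)
\bigl(1-\lambda_1\tilde b(1/r)\bigr)^2}.
\end{equation}
In particular, $b\in\Wd(1)$ if and only if $\rho\in\Wd(1)$, and the limit is then
\begin{equation}\label{eq:limit1}
K_1=\frac{\lambda_1G}{(1-\lambda_1B)^3}
=\frac{\lambda_1}{1-\lambda_1B}\sum_{k=-\infty}^\infty\rho(k).
\end{equation}
\end{theorem}

This contains Theorems~4--7 of \cite{ad}. There, (a) is deduced from (b) under the
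further assumption $\lambda_1\tilde b(1/r)<1/2$. That assumption does exclude
stationary models: as $z$ does not depend on $\sigma$, any kernel obeying
\eqref{S1} also obeys \eqref{S2} when $\sigma$ is small.

\begin{remark}
Our convention on initial terms loses nothing in the direct implication, because
\eqref{eq:order} shows that $\rho$ is everywhere positive if $b(n)>0$ for all
$n\geq1$. In the converse it is unavoidable, here as in \cite{ad}. For instance,
let $b(1)=0$ and $b(n)=cn^{-2}$ for $n\geq2$, with $c>0$ small. Then
$\rho(1)\geq Gz(2)z(3)>0$, so $\rho$ is an everywhere positive member of $\Wd(1)$,
although $b$ has a zero term.
\end{remark}

\subsection{Connections of the proof with earlier work}
In \cite{ad}, the step from $b$ to $z$ rests on the admissibility theorem of
Appleby, Gy\H ori and Reynolds \cite[Theorem~3.2]{agr}. The step from $z$ to $\rho$
is in substance dominated convergence, and we retain it. For the step from $\rho$
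to $z$, Lemmas~6 and~7 of \cite{ad} construct by induction two sequences of bounds
on the limit points of $z/\rho$, and use Toeplitz's lemma to show that the bounds
meet. For the step from $z$ to $b$, the admissibility theorem is applied again with
$z$ as the kernel, following \cite{ad2}. Both of the last two steps use the
constant $1/2$. We replace them by one limit in \eqref{eq:rhotoz} and one in
\eqref{eq:ztob}.

The relation between the rates of $b$ and $z$ is not new, even without the constant
$1/2$. It belongs to the theory of analytic functions of lattice distributions due
to Chover, Ney and Wainger \cite{cnw}, which is usually developed through Banach
algebras; see also Embrechts and Omey \cite{eo}. Another route from $b$ to $z$
finds the asymptotics of every convolution power of $b$, and sums them with the aid
of a bound of Kesten's type; see Asmussen, Foss and Korshunov
\cite[Proposition~4 and Theorem~2]{afk}. We use neither route. In the converse,
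\eqref{eq:order} already controls both $z$ and its convolution inverse $\psi$, so
no inversion theorem is required. In the direct implication, a single induction
bounds $z$.

The individual devices are also familiar. Differentiating a relation between
generating functions is a classical way to compare coefficients, which we know from
the literature around \cite{cnw,eh,eo}. The induction in Lemma~\ref{lm:bound} is a
form of the argument behind Kesten's bound, and behind the proof of
\cite[Theorem~8]{ad}. Identity \eqref{eq:rhotoz} is the standard relation
$\Cov[X(n),\nu(0)]=Gz(n)$ for a causal autoregression (cf.\
\cite[Chapter~3]{bd}). What is offered here is their combination into a short and
complete proof of Theorem~\ref{thm:main}. We know of no earlier proof that (b)
implies (a) without a smallness condition.

\section{Upper Bounds on the Autocovariance Function}\label{sect:bounds}

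The same argument applies to kernels which have no exact rate of decay.

\begin{theorem}\label{thm:bounds}
Let \eqref{S0}--\eqref{S2} hold, let $r\in(0,1]$ and let $\gamma\in\Wd(r)$. The
following are equivalent:
\begin{itemize}
\item[(a)] $b=O(\gamma)$ and $\lambda_1\tilde b(1/r)<1$;
\item[(b)] $\rho=O(\gamma)$.
\end{itemize}
When they hold, $b=o(\gamma)$ if and only if $\rho=o(\gamma)$.
\end{theorem}

Consequently $\limsup_{n\to\infty}\rho(n)/\gamma(n)\in(0,\infty)$ if and only if
$\lambda_1\tilde b(1/r)<1$ and $\limsup_{n\to\infty}b(n)/\gamma(n)\in(0,\infty)$.
This recovers Theorems~8, 9 and~11 of \cite{ad}. A particular choice of $\gamma$
gives \cite[Theorem~13]{ad}, whose direct half goes back to Kokoszka and Leipus
\cite{kl}.

\begin{corollary}\label{cor:geom}
Let \eqref{S0}--\eqref{S2} hold. Then $b(n)=O(\alpha^n)$ for some $\alpha\in(0,1)$
if and only if $\rho(n)=O(\beta^n)$ for some $\beta\in(0,1)$.
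\end{corollary}

\section{Proofs}\label{sect:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
Both $\psi$ and $z$ are absolutely summable, by \eqref{S1} and \eqref{eq:sum}. We
may therefore substitute \eqref{eq:ztorho} and collect the terms with $i+j=k$:
\[
\sum_{j\geq0}\psi(j)\rho(n+j)=G\sum_{i,j\geq0}\psi(j)z(i)z(n+i+j)
=G\sum_{k\geq0}(\psi*z)(k)z(n+k).
\]
Since $\psi*z=(1,0,0,\dots)$, this is \eqref{eq:rhotoz}. Differentiating the formal
identity $\tilde z=1/\tilde\psi=1/(1-\lambda_1\tilde b)$ gives
\[
\tilde z'=\lambda_1\tilde b'\,\tilde z^2,\qquad\text{and so}\qquad
\lambda_1\tilde b'=\tilde z'\,\tilde\psi^2.
\]
Comparing coefficients of $s^{n-1}$ and dividing by $n$ yields \eqref{eq:btoz} and
\eqref{eq:ztob}.
\end{proof}

\subsection{Rates}
The first lemma allows us to pass to the limit in the identities. Its point is that
no limit is required of $v/\gamma$: in part (ii), the factor $(n-j)/n$ suppresses
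the terms in which such a limit would appear.

\begin{lemma}\label{lm:limit}
Let $\gamma\in\Wd(r)$, let $L_\gamma u$ exist and let $v=O(\gamma)$. Then, as
$n\to\infty$,
\begin{itemize}
\item[(i)] $\displaystyle\frac1{\gamma(n)}\sum_{j=0}^\infty v(j)u(n+j)
\to\tilde v(r)\,L_\gamma u$;
\item[(ii)] $\displaystyle\frac1{\gamma(n)}\sum_{j=0}^n\frac{n-j}{n}\,u(n-j)v(j)
\to\tilde v(1/r)\,L_\gamma u$;
\item[(iii)] $v*v=O(\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C$ with $|u|,|v|\leq C\gamma$. By \eqref{eq:W1} we have
$\sum_j|v(j)|\leq\sum_j|v(j)|r^{-j}<\infty$ and, for each fixed $j\in\Z$,
\[
\gamma(n+j)/\gamma(n)\to r^j,\qquad u(n+j)/\gamma(n)\to r^jL_\gamma u.
\]

(i) The ratio of $\gamma$ to some non--increasing sequence lies between two
positive constants. Hence there is a $D$ such that
\begin{equation}\label{eq:mono}
\gamma(n+j)\leq D\gamma(n),\qquad n,j\geq0.
\end{equation}
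Thus $|v(j)u(n+j)|/\gamma(n)\leq CD|v(j)|$, and dominated convergence applies.

(ii) Fix $m\geq1$ with $\epsilon_m<\infty$, and for $n\geq2m$ split the sum into
the ranges $j<m$, $m\leq j\leq n-m$ and $j>n-m$. After division by $\gamma(n)$, the
first part tends to $L_\gamma u\sum_{j<m}v(j)r^{-j}$. The modulus of the second has
limit superior at most $C^2\epsilon_m$. The third is
\[
\frac1n\sum_{i=0}^{m-1}i\,u(i)\frac{v(n-i)}{\gamma(n)}=O(1/n).
\]
Now let $m\to\infty$ and use \eqref{eq:W2}.

(iii) The same splitting shows that
$\limsup_{n}|(v*v)(n)|/\gamma(n)\leq C^2\bigl(2\tilde\gamma(1/r)+\epsilon_m\bigr)$,
which is finite.
\end{proof}

The second lemma is needed only for the direct implication.

\begin{lemma}\label{lm:bound}
If $\gamma\in\W(r)$, $b=O(\gamma)$ and $\lambda_1\tilde b(1/r)<1$, then
$z=O(\gamma)$.
\end{lemma}

\begin{proof}
Let $\lambda_1b\leq C\gamma$, and use \eqref{eq:W2} to fix $m\geq1$ and $\theta$
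with $\lambda_1\tilde b(1/r)+C\epsilon_m<\theta<1$. There are $N\geq2m$ and $A>0$
such that, for $n>N$,
\[
\lambda_1\sum_{j=1}^{n-m}b(j)\gamma(n-j)\leq\theta\gamma(n),\qquad
\lambda_1\sum_{i=0}^{m-1}b(n-i)z(i)\leq A\gamma(n).
\]
The first bound follows by treating the terms $j<m$ with \eqref{eq:W1} and the rest
with the definition of $\epsilon_m$. The second holds because each of its $m$ terms
is $O(\gamma(n))$. Choose $M\geq A/(1-\theta)$ so large that $z(n)\leq M\gamma(n)$
for $n\leq N$. If $n>N$ and this inequality holds at all smaller indices, then
\eqref{eq:res} gives $z(n)\leq(M\theta+A)\gamma(n)\leq M\gamma(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose (a) holds, and let $\gamma\in\Wd(r)$ agree with $b$ for large $n$. By
Lemmas~\ref{lm:bound} and~\ref{lm:limit}(iii), $z$ and $z*z$ are $O(\gamma)$.
Applying Lemma~\ref{lm:limit}(ii) to \eqref{eq:btoz}, and then
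Lemma~\ref{lm:limit}(i) to \eqref{eq:ztorho}, we obtain
\begin{equation}\label{eq:forward}
L_\gamma z=\lambda_1\tilde z(1/r)^2L_\gamma b,\qquad
L_\gamma\rho=G\tilde z(r)L_\gamma z.
\end{equation}
As $L_\gamma b=1$, it follows from \eqref{eq:sum} that
$L_\gamma\rho=K_r\in(0,\infty)$. This is \eqref{eq:limit}, and (b) follows from
\eqref{eq:closed}.

Suppose (b) holds, and let $\gamma\in\Wd(r)$ agree with $\rho$ for large $n$. By
\eqref{eq:order}, $z$ and $\psi$ are $O(\gamma)$, and so is $\psi*\psi$, by
Lemma~\ref{lm:limit}(iii). In particular $\tilde z(1/r)<\infty$, so
$\lambda_1\tilde b(1/r)<1$ by \eqref{eq:sum}. Applying Lemma~\ref{lm:limit}(i) to
\eqref{eq:rhotoz}, and then Lemma~\ref{lm:limit}(ii) to \eqref{eq:ztob}, we obtain
\[
GL_\gamma z=\tilde\psi(r),\qquad
\lambda_1L_\gamma b=\tilde\psi(1/r)^2L_\gamma z.
\]
Hence $L_\gamma b=1/K_r\in(0,\infty)$, and (a) follows from \eqref{eq:closed}.

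When $r=1$ the inequality in (a) is \eqref{S1}, and \eqref{eq:limit1} holds
because \eqref{eq:ztorho} gives
$\sum_{k\in\Z}\rho(k)=G\tilde z(1)^2=G(1-\lambda_1B)^{-2}$.
\end{proof}

\subsection{Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
If (a) holds, then $z\leq M\gamma$ for some $M$ by Lemma~\ref{lm:bound}, and
\eqref{eq:ztorho} and \eqref{eq:mono} give $\rho\leq GMD\tilde z(1)\gamma$. If (b)
holds, then $b$ and $z$ are $O(\gamma)$ by \eqref{eq:order}, so
$\tilde z(1/r)<\infty$ and (a) follows from \eqref{eq:sum}.

Now let (a) and (b) hold. If $\rho=o(\gamma)$, then $b=o(\gamma)$ by
\eqref{eq:order}. If $b=o(\gamma)$, then the derivation of \eqref{eq:forward}
applies unchanged with $L_\gamma b=0$, and gives $L_\gamma\rho=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
A geometric bound on $\rho$ passes to $b$ by \eqref{eq:order}. Conversely, if
$b(n)=O(\alpha^n)$, then $\tilde b$ is continuous on $[0,1/\alpha)$, so by
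\eqref{S1} there is an $r\in(\alpha,1)$ with $\lambda_1\tilde b(1/r)<1$.
Theorem~\ref{thm:bounds} with $\gamma(n)=r^n(n+1)^{-2}$ now gives $\rho(n)=O(r^n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} J.~A.~D. Appleby and J.~A. Daniels, \emph{Long run behaviour of the
autocovariance function of ARCH($\infty$) models}, arXiv:1202.5440 (2012). Results
are cited by their numbers in this version.

\bibitem{ad2} J.~A.~D. Appleby and J.~A. Daniels, \emph{Necessary and sufficient
conditions for periodic decaying resolvents in linear discrete convolution Volterra
equations and applications to ARCH($\infty$) processes}, arXiv:1202.5573 (2012).

\bibitem{agr} J.~A.~D. Appleby, I.~Gy\H ori and D.~W. Reynolds, \emph{On exact
convergence rates for solutions of linear systems of Volterra difference
equations}, J. Difference Equ. Appl. \textbf{12} (2006), 1257--1275.

\bibitem{afk} S.~Asmussen, S.~Foss and D.~Korshunov, \emph{Asymptotics for sums of
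random variables with local subexponential behaviour}, J. Theoret. Probab.
\textbf{16} (2003), 489--518; arXiv:1303.4709.

\bibitem{bd} P.~J. Brockwell and R.~A. Davis, \emph{Time Series: Theory and
Methods}, 2nd ed., Springer, New York, 1991.

\bibitem{cnw} J.~Chover, P.~Ney and S.~Wainger, \emph{Functions of probability
measures}, J. Analyse Math. \textbf{26} (1973), 255--302.

\bibitem{eh} P.~Embrechts and J.~Hawkes, \emph{A limit theorem for the tails of
discrete infinitely divisible laws with applications to fluctuation theory},
J. Austral. Math. Soc. Ser. A \textbf{32} (1982), 412--422.

\bibitem{eo} P.~Embrechts and E.~Omey, \emph{Functions of power series}, Yokohama
Math. J. \textbf{32} (1984), 77--88.

\bibitem{engle} R.~F. Engle, \emph{Autoregressive conditional heteroscedasticity
with estimates of the variance of United Kingdom inflation}, Econometrica
\textbf{50} (1982), 987--1007.

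\bibitem{gkl} L.~Giraitis, P.~Kokoszka and R.~Leipus, \emph{Stationary ARCH models:
dependence structure and central limit theorem}, Econometric Theory \textbf{16}
(2000), 3--22.

\bibitem{gs} L.~Giraitis and D.~Surgailis, \emph{ARCH-type bilinear models with
double long memory}, Stochastic Process. Appl. \textbf{100} (2002), 275--300.

\bibitem{kl} P.~Kokoszka and R.~Leipus, \emph{Change-point estimation in ARCH
models}, Bernoulli \textbf{6} (2000), 513--539.

\bibitem{robinson} P.~M. Robinson, \emph{Testing for strong serial correlation and
dynamic conditional heteroskedasticity in multiple regression}, J. Econometrics
\textbf{47} (1991), 67--84.

\bibitem{zaff} P.~Zaffaroni, \emph{Stationarity and memory of ARCH($\infty$)
models}, Econometric Theory \textbf{20} (2004), 147--160.

\end{thebibliography}

\end{document}
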